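\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\CFKa}{\widehat{CFK}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\qN}{\mathsf{N}}
\newcommand{\qS}{\mathsf{S}}
\newcommand{\qE}{\mathsf{E}}
\newcommand{\qW}{\mathsf{W}}

\title[Knot Floer homology, flypes, and mutation]
{Knot Floer homology, flypes, and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o showed that knot Floer homology can distinguish
mutants by finding its top group for the Kinoshita-Terasaka knots
$KT_{r,n}$ and the Conway knots $C_{r,n}$. We give a short proof of
their result, over $\Z$ and with absolute gradings, which treats both
families and all values of $n$ together. After one flype, each knot has
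a projection with exactly $2n$ Kauffman states in the top Alexander
grading. The differential among these states is then excluded by
inspecting one crossing for $KT_{r,n}$, and two for $C_{r,n}$.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Knots} and~\cite{Rasmussen}, Ozsv\'ath and Szab\'o, and
independently Rasmussen, attached to a knot $K\subset S^3$ a sequence of
graded Abelian groups $\HFKa(K,s)$, $s\in\Z$. By~\cite{AltKnots}, these
are the homology groups of a complex with one generator for each
Kauffman state of a projection of $K$. This description was used
in~\cite{Mutation} to prove that $\HFKa$ can change under Conway
mutation. Our purpose is to give a simpler proof of the calculation on
which that result rests.

\subsection{The Kinoshita-Terasaka knots and their mutants}

The knot $KT_{r,n}$ of~\cite{KT} is made by inserting a clasp with $2n$
crossings into the pretzel link $(r+1,-r,r,-r-1)$. Exchanging the last
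two columns gives its mutant $C_{r,n}$. Precise definitions are in
Subsection~\ref{subsec:Projections}. We write $\Z^n_{(d)}$ for a free
Abelian group of rank $n$ in Maslov grading $d$. The following are
Theorems~1.1 and~1.2 of~\cite{Mutation}.

\begin{theorem}[Ozsv\'ath-Szab\'o]
\label{thm:KT}
If $r>1$ and $n>0$, then $\HFKa(KT_{r,n},s)$ vanishes for $s>r$, while
$$\HFKa(KT_{r,n},r)\cong \Z^n_{(r)}\oplus\Z^n_{(r+1)}.$$
\end{theorem}

\begin{theorem}[Ozsv\'ath-Szab\'o]
\label{thm:Conway}
If $r>1$ and $n>0$, then $\HFKa(C_{r,n},s)$ vanishes for $s>2r-1$, while
$$\HFKa(C_{r,n},2r-1)\cong \Z^n_{(2r-1)}\oplus\Z^n_{(2r)}.$$
\end{theorem}

The numbers $r$ and $2r-1$ are the Seifert genera of these knots,
compare Gabai~\cite{GabaiArb}.

\subsection{Comparison with the original proof}

In~\cite{Mutation}, each theorem is first proved for $n=1$. For the
Conway knots this takes several steps. The Heegaard diagram is modified
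by handleslides; generators above the desired grading are cancelled; and
the eight generators in that grading (six if $r=2$) are reduced to two,
by means of a multi-filtration and counts of holomorphic
quadrilaterals. Both theorems are then extended to all $n$ by an
induction on skein exact sequences, which needs a vanishing result for a
composite of cobordism maps.

Our starting point is the observation that a flype turns the columns
$(r+1,-r,-r-1,r)$ of the Conway knot into
$$(r+1,\,-r,\,1,\,-r-1,\,r,\,-1).$$
This adds two crossings, but the signs now alternate, as they do for
$KT_{r,n}$. A single count of spanning trees then applies to both
knots. It shows that the largest Alexander grading of a state is $2r-m$,
where $m$ is the length of a shortest column, and that exactly $2n$
states attain it. The two theorems are the cases $m=r$ and $m=1$.

No generators have to be cancelled, so it remains to see that the
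differential is zero. We place the marked edge, according to the parity
of $r$, so that the obstruction is met on a stretch of the knot which
avoids the clasp. The argument is therefore independent of $n$. It uses
no handleslides, counts of holomorphic disks, exact sequences or
cobordism maps. From Floer theory we need only the Heegaard diagram
of~\cite{AltKnots}, with its gradings, and the non-negativity of domains
of holomorphic disks.

\vskip.2cm
\noindent{\bf Further remarks.}
The obstruction we use, Lemma~\ref{lemma:First}, is due to Ozsv\'ath and
Szab\'o: it is a special case of their multi-filtration
\cite[Section~2.2]{Mutation}, and we include a proof. They also mention,
without details, that the multi-filtration could replace their
induction on $n$, and that other projections of $C_{r,1}$ leave just two
generators in the relevant grading after handleslides. The role of the
shortest column in a pretzel link with alternating signs goes back to
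Gabai's criterion for fibering \cite[Theorem~6.7]{GabaiFibred}. Our
count of trees is of the kind made for pretzel knots by Lidman and
Moore~\cite{LidmanMoore}, see also~\cite{Eftekhary}. The flype itself is
the standard move by which columns $1$ and $-1$ are cancelled, run
backwards.

Baldwin and Gillam~\cite{BaldwinGillam} found the knot Floer homology of
$KT_{2,1}$ and $C_{2,1}$ by computer, and Lambert-Cole~\cite{LambertCole}
showed that the two families have the same $\delta$-graded groups over
$\Z/2\Z$. Calculations for related pretzel links appear
in~\cite{Thurston}, \cite{Licata} and~\cite{Zibrowius}. We do not discuss
the separate results of~\cite{Mutation} on three-stranded pretzel knots
and on knots with at most nine crossings.

\section{Tools for the calculation}
\label{sec:Tools}

In Subsections~\ref{subsec:States} and~\ref{subsec:Domains} we set up
the complex of states and a test for the vanishing of its matrix
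entries. In Subsections~\ref{subsec:Projections} and~\ref{subsec:Top} we
describe our projections and list their top states.

\subsection{States and trees}
\label{subsec:States}

Take a generic projection of an oriented knot $K$ to $S^2$, and mark one
of its edges. The two regions adjacent to this edge are also called
marked. A {\em state} $x$ puts a {\em marker} in one quadrant $x(v)$ at
each crossing $v$, in such a way that every unmarked region receives
exactly one marker and the marked regions receive none~\cite{Kauffman}.

Let $\epsilon(v)$ be the sign of $v$. Call the quadrant between the two
outgoing edges the {\em front} of $v$, and the opposite quadrant the
{\em back}. The Alexander grading $A(x)$ and the Maslov grading $M(x)$
are the sums of the following contributions of the markers:
$$
\begin{array}{c|ccc}
 & \text{front} & \text{back} & \text{other quadrants}\\ \hline
A & \epsilon(v)/2 & -\epsilon(v)/2 & 0\\
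M & 0 & -\epsilon(v) & 0
\end{array}
$$
In particular, a marker at the front or back of $v$ contributes
$-\epsilon(v)/2$ to $M-A$.

Give the regions a chessboard coloring. The {\em black graph} has the
black regions as vertices and the crossings as edges, and its root is
the marked black region. Sending a state to the set of crossings with
black markers is a bijection from states to spanning trees of this graph
(see~\cite{Kauffman} or \cite[Section~1.1]{AltKnots}). Each edge of the
tree has its marker in the endpoint farther from the root.

\subsection{Domains}
\label{subsec:Domains}

The Heegaard diagram of \cite[Section~2]{AltKnots} is built on the
boundary $\Sigma$ of a regular neighborhood of the projection in $S^3$.
The sphere $S^2$ cuts $\Sigma$ into an upper and a lower half, along one
circle for each region. These circles, with that of one marked region
omitted, are the $\alpha$-curves. One $\beta$-curve is a meridian of the
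marked edge, and the basepoints $w$ and $z$ lie next to it, one on each
side; we put them in the upper half. There is a further curve $\beta_v$
for each crossing $v$. It consists of two arcs in the upper half, one on
each side of the overstrand, and two arcs in the lower half, one on each
side of the understrand. These arcs meet at four points of $S^2$, one in
each quadrant; see Figure~\ref{fig:Local}. A state $x$ selects the point
of $\beta_v$ in the quadrant $x(v)$, which we also call $x(v)$.

\begin{theorem}[{\cite[Theorem~1.2]{AltKnots}}]
\label{thm:States}
For this Heegaard diagram, the complex $\CFKa(K,s)$ is freely generated
over $\Z$ by the states with $A=s$. Its homological grading is $M$.
\end{theorem}

Suppose that $y$ has non-zero coefficient in $\partial x$. By the
definition of $\partial$ and \cite[Lemma~3.2]{HolDisk}, there is then a
two-chain $\cald$ in $\Sigma$, with boundary on the $\alpha$- and
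$\beta$-curves, such that:
\begin{itemize}
\item the multiplicities of $\cald$ are non-negative, and vanish at $w$
and $z$;
\item the part of $\partial\cald$ in $\beta_v$ runs from $y(v)$ to
$x(v)$.
\end{itemize}
As usual, $\Sigma$ is oriented as the boundary of the
$\alpha$-handlebody, which is the outside of the neighborhood. Thus, when
the upper half is seen from above, $\cald$ lies to the right of its
oriented boundary.

\begin{figure}
\begin{tikzpicture}
\draw[line width=3pt,gray!40] (-1.7,0)--(1.7,0);
\draw[line width=3pt,gray!40] (0,-1.7)--(0,-0.25);
\draw[line width=3pt,gray!40] (0,0.25)--(0,1.7);
\foreach \t in {0,90,180,270}{
  \begin{scope}[rotate=\t]
  \draw plot[smooth] coordinates {(0.45,1.7) (0.7,0.7) (1.7,0.45)};
  \end{scope}}
\draw[thick] (-0.7,0.7)--(0.7,0.7);
\draw[thick] (-0.7,-0.7)--(0.7,-0.7);
\draw[thick,dashed] (-0.7,-0.7)--(-0.7,0.7);
\draw[thick,dashed] (0.7,-0.7)--(0.7,0.7);
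\foreach \a in {-0.7,0.7}{\foreach \b in {-0.7,0.7}{
  \fill (\a,\b) circle (2pt);}}
\draw[->] (0,-1.9)--(0,2.0) node[above] {$\lambda$};
\end{tikzpicture}
\caption{\label{fig:Local}
{\bf A crossing, seen from above.} The knot is gray, with horizontal
overstrand. The square is $\beta_v$, dashed in the lower half of
$\Sigma$. The four curved arcs lie in $\Sigma\cap S^2$.}
\end{figure}

\begin{lemma}
\label{lemma:First}
Let $x$ and $y$ be states, and travel along the knot from the marked
edge, in either direction. Suppose that, the first time we pass under a
crossing whose $x$- and $y$-markers are on opposite sides of our route,
the $x$-marker is on the right. Then the coefficient of $y$ in
$\partial x$ is zero.
\end{lemma}

\begin{proof}
Otherwise, take $\cald$ as above. Let $\lambda$ be the path in the upper
half of $\Sigma$ directly above our route, starting at $w$ or $z$. We
follow the multiplicity of $\cald$ along $\lambda$; it begins at zero.

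The path misses the $\alpha$-curves, and it meets $\beta_v$ only when the
route passes under $v$. It then does so in two points, which divide
$\beta_v$ into a left arc and a right arc. Each passage of
$\partial\cald$ across $\lambda$ from left to right lowers the
multiplicity by one, and each passage from right to left raises it by
one. Since $\partial\cald$ runs from $y(v)$ to $x(v)$, the net change is
$0$ if these points are on the same side, and $-1$ if $y(v)$ is on the
left and $x(v)$ on the right. So the multiplicity reaches $-1$, a
contradiction.
\end{proof}

\subsection{The projections}
\label{subsec:Projections}

For an integer $c\neq0$, let $[c]$ be a vertical column of two strands
with $|c|$ crossings. The overstrand of each crossing joins southwest to
northeast if $c>0$, and northwest to southeast if $c<0$. We call $|c|$
the length of the column, and name the quadrants at a crossing
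$\qN,\qS,\qE,\qW$ by the compass.

Place columns $[c_1],\dots,[c_k]$ from left to right, with indices read
modulo $k$. Join the upper right end of column $j$ to the upper left end
of column $j+1$ by an edge $e_j$, and join the lower ends in the same
way. This is a pretzel projection. Now cut the two lower edges which
follow columns $q$ and $k$, and insert between them a column $[2n]$, the
{\em clasp}. Its upper ends are joined to columns $q$ and $q+1$, and its
lower ends to columns $1$ and $k$, as in Figure~\ref{fig:Diagram}. Denote
the result by $D_n(c_1,\dots,c_q\mid c_{q+1},\dots,c_k)$. From now on the
word ``column'' does not include the clasp. The knots
of~\cite{Mutation} are
\begin{equation}
\label{eq:KT}
KT_{r,n}=D_n(r+1,\,-r\mid r,\,-r-1)
\end{equation}
and $C_{r,n}=D_n(r+1,\,-r\mid -r-1,\,r)$.

In the latter, rotate a ball containing the last two columns through
$180^\circ$ about the horizontal axis in the page, dragging along the
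four strands which leave it. Each of the two columns is carried to
itself. One new crossing appears to their left, and one of the opposite
type to their right. For a suitable sense of rotation, this flype gives
\begin{equation}
\label{eq:Conway}
C_{r,n}=D_n(r+1,\,-r\mid 1,\,-r-1,\,r,\,-1).
\end{equation}

\begin{figure}
\begin{tikzpicture}[scale=1]
\foreach \a/\j in {0/1,1.7/2,4.0/3,5.7/4,7.4/5,9.1/6}{
  \draw (\a,0) rectangle (\a+1,1.2);
  \node at (\a+0.5,0.6) {$c_{\j}$};}
\foreach \a/\b/\j in {0.8/1.9/1,2.5/4.2/2,4.8/5.9/3,6.5/7.6/4,8.2/9.3/5}{
  \draw[thick] (\a,1.2) to[out=90,in=90]
     node[above] {\small $e_{\j}$} (\b,1.2);}
\foreach \a/\b in {0.8/1.9,4.8/5.9,6.5/7.6,8.2/9.3}{
  \draw[thick] (\a,0) to[out=-90,in=-90] (\b,0);}
\draw[thick,rounded corners=6pt] (0.2,1.2)--(0.2,2.7)--(9.9,2.7)--(9.9,1.2);
\node at (5,2.95) {\small $e_6$};
\draw (2.85,-1.7) rectangle (3.85,-0.7);
\node at (3.35,-1.2) {$2n$};
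\draw[thick] (2.5,0) to[out=-90,in=90] (3.05,-0.7);
\draw[thick] (4.2,0) to[out=-90,in=90] (3.65,-0.7);
\draw[thick,rounded corners=6pt] (3.05,-1.7)--(3.05,-2.1)--(0.2,-2.1)--(0.2,0);
\draw[thick,rounded corners=6pt] (3.65,-1.7)--(3.65,-2.1)--(9.9,-2.1)--(9.9,0);
\foreach \a/\j in {1.35/1,3.35/2,5.35/3,7.05/4,8.75/5,10.6/6}{
  \node at (\a,0.6) {\small $G_{\j}$};}
\node at (6.2,2.3) {$\mathbf T$};
\node at (1.5,-1.2) {$\mathbf L$};
\node at (6.8,-1.2) {$\mathbf R$};
\end{tikzpicture}
\caption{\label{fig:Diagram}
{\bf The projection $D_n(c_1,c_2\mid c_3,\dots,c_6)$.} The regions
$\mathbf T$, $\mathbf L$, $\mathbf R$ are black, and the gaps $G_j$ are
white.}
\end{figure}

We work only with the projections \eqref{eq:KT} and~\eqref{eq:Conway},
for $r>1$ and $n>0$. In both, $q=2$, $k$ is even, $c_j$ has sign
$\epsilon_j=(-1)^{j+1}$, and
\begin{equation}
\label{eq:Sums}
\sum_j\frac{|c_j|-1}{2}=2r-1,\qquad \sum_j\epsilon_j(|c_j|-1)=0.
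\end{equation}
Each has exactly two shortest columns, one positive and one negative.
Their length $m$ is $r$ in~\eqref{eq:KT} and $1$ in~\eqref{eq:Conway}.

Orient the odd-numbered columns upwards and the even-numbered ones
downwards. This orients the knot: one strand of the clasp descends from
column $2$ and goes on to column $1$, and the other climbs from column
$k$ to column $3$. The crossings of column $j$ have sign $\epsilon_j$.
Those of the clasp are negative, in agreement with the convention for
$n>0$ in \cite[Sections~3 and~4]{Mutation}.

Color the region $\mathbf T$ above the columns black. The other black
regions are the bigons in the columns and the regions $\mathbf L$ and
$\mathbf R$ to the left and right of the clasp. The white regions are the
$2n-1$ bigons in the clasp and the {\em gaps} $G_j$ between columns $j$
and $j+1$. In the black graph, each column is a path from $\mathbf T$ to
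$\mathbf L$ or $\mathbf R$, and the clasp gives $2n$ parallel edges from
$\mathbf L$ to $\mathbf R$. We always mark one of the edges $e_j$, so that
the marked regions are $\mathbf T$ and $G_j$.

At every crossing, the black quadrants are the front and the back. Their
contributions to $A$ are as follows.
\begin{itemize}
\item In every column, $\qN$ contributes $\frac12$ and $\qS$ contributes
$-\frac12$. Indeed, $\qN$ is the front in a positive column and the back
in a negative one. This is the reason for making the signs alternate.
\item Along the clasp, the fronts point alternately east and west. So
each of $\qE$ and $\qW$ contributes $\frac12$ at $n$ of the crossings and
$-\frac12$ at the other $n$.
\end{itemize}

\subsection{The top states}
\label{subsec:Top}

Say that a column is {\em full} in a state if all its crossings belong to
the corresponding tree.

\begin{prop}
\label{prop:Top}
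Put $g=2r-m$. Every state has $A\leq g$, and exactly $2n$ states have
$A=g$. Each of these has a single full column. For $n$ of them it is the
shortest negative column, and $M=g+1$; for the other $n$ it is the
shortest positive column, and $M=g$. In these $2n$ states:
\begin{enumerate}
\item[(a)] all markers in the full column are $\qS$;
\item[(b)] in every other column, all markers below the top crossing are
$\qN$;
\item[(c)] the markers at the top crossings of these $k-1$ other columns
occupy the $k-1$ unmarked gaps, one each.
\end{enumerate}
\end{prop}

\begin{proof}
A spanning tree omits at most one crossing from each column, since it
reaches all the black bigons. If it omits a crossing of column $j$, the
markers above that crossing are $\qS$ and those below are $\qN$. The
column then contributes at most $(|c_j|-1)/2$ to $A$, with equality
exactly when the omitted crossing is the top one. If the column is full,
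all its markers are $\qS$, and its contribution $-|c_j|/2$ falls short of
this bound by $|c_j|-\frac12$.

To join $\mathbf T$, $\mathbf L$ and $\mathbf R$ without a cycle, the tree
uses either two full columns $i$, $j$ and no crossing of the clasp, or one
full column $i$ and one crossing of the clasp. By
Equation~\eqref{eq:Sums}, in the first case $A\leq 2r-|c_i|-|c_j|<g$. In
the second,
$$A\leq (2r-1)-\Big(|c_i|-\frac12\Big)+\frac12=2r-|c_i|\leq g.$$
Thus $A=g$ if and only if column $i$ is a shortest one, every other column
omits its top crossing, and the clasp contributes $\frac12$. The black
marker in the clasp is $\qE$ if column $i$ ends at $\mathbf L$, and $\qW$
if it ends at $\mathbf R$. Either way, there are $n$ choices of crossing.

This gives the count, together with (a) and (b). The other $2n-1$ markers
of the clasp are needed to fill its $2n-1$ bigons, and (c) follows.
Finally, $M-A$ is $-\frac12$ times the sum of the signs of the crossings in
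the tree. By Equation~\eqref{eq:Sums} that sum is $\epsilon_i-1$, so
$M=g+(1-\epsilon_i)/2$.
\end{proof}

By Theorem~\ref{thm:States} and Proposition~\ref{prop:Top}, for either
knot $K$ we have $\CFKa(K,s)=0$ when $s>g$, and
$$\CFKa(K,g)=\Z^n_{(g)}\oplus\Z^n_{(g+1)}$$
as a graded group. Let $x$ be any one of the generating states with
$M=g+1$, and $y$ any one with $M=g$. Both theorems will follow once we
show, for one choice of marked edge $e_j$, that $y$ does not occur in
$\partial x$.

\section{The calculation for the Kinoshita-Terasaka knots}
\label{sec:KT}

\noindent{\bf Proof of Theorem~\ref{thm:KT}.}
In the projection~\eqref{eq:KT} we have $g=r$. Column $2$ is full in $x$,
and column $3$ is full in $y$.

Follow the strand at the lower right end of column $1$ up through that
column, and mark the edge on which it emerges. (This is $e_1$ if $r$ is
odd and $e_4$ if $r$ is even.) One of the two gaps beside column $1$ is now
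marked, so the top marker of the column lies in the other. Hence $x$ and
$y$ agree throughout column $1$, by Proposition~\ref{prop:Top}.

Travel from the marked edge down column $1$. Next we pass through the
bottom crossing $v$ of column $2$, from southwest to northeast. As
$c_2<0$, we pass under it. Since $r>1$, $v$ is not the top crossing of its
column, so $x(v)=\qS$ is on our right and $y(v)=\qN$ is on our left. By
Lemma~\ref{lemma:First}, $y$ does not occur in $\partial x$.
\qed

\section{The calculation for the Conway knots}
\label{sec:Conway}

\noindent{\bf Proof of Theorem~\ref{thm:Conway}.}
In the projection~\eqref{eq:Conway} we have $g=2r-1$. Column $6$ is full
in $x$, and column $3$ is full in $y$.

Follow the strand at the lower right end of column $5$ up through that
column, and mark the edge on which it emerges. (This is $e_4$ if $r$ is
odd and $e_5$ if $r$ is even.) As before, $x$ and $y$ agree throughout
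column $5$. Moreover, the gap $G_5$ is either marked or occupied by the top
marker of that column.

Let $u$ be the only crossing of column $6$, and $v$ the top crossing of
column $1$. By Proposition~\ref{prop:Top}(c), the gap $G_6$ between them
contains the marker of exactly one of the two. We have $x(u)=\qS$, and
therefore $x(v)=\qW$. The marker $y(u)$ lies in a gap, which cannot be
$G_5$; so $y(u)=\qE$, and therefore $y(v)=\qE$.

Travel from the marked edge down column $5$. Next we pass under $u$ from
southwest to northeast, and here both $x(u)=\qS$ and $y(u)=\qE$ are on our
right. We continue along $e_6$ and pass through $v$ from northwest to
southeast. As $c_1>0$, we pass under it. Now $x(v)=\qW$ is on our right and
$y(v)=\qE$ is on our left. By Lemma~\ref{lemma:First}, $y$ does not occur
in $\partial x$.
\qed

\begin{thebibliography}{99}

\bibitem{BaldwinGillam}
J.~A. Baldwin and W.~D. Gillam,
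{\em Computations of Heegaard-Floer knot homology},
arXiv:math/0610167.

\bibitem{Eftekhary}
E.~Eftekhary,
{\em Heegaard Floer homologies of pretzel knots},
arXiv:math/0311419.

\bibitem{GabaiFibred}
D.~Gabai,
{\em Detecting fibred links in $S^3$},
Comment. Math. Helv. {\bf 61} (1986), 519--555.

\bibitem{GabaiArb}
D.~Gabai,
{\em Genera of the arborescent links},
Mem. Amer. Math. Soc. {\bf 59} (1986), no.~339.

\bibitem{Kauffman}
L.~H. Kauffman,
{\em Formal knot theory},
Mathematical Notes 30, Princeton University Press, 1983.

\bibitem{KT}
S.~Kinoshita and H.~Terasaka,
{\em On unions of knots},
Osaka Math. J. {\bf 9} (1957), 131--153.

\bibitem{LambertCole}
P.~Lambert-Cole,
{\em On Conway mutation and link homology},
arXiv:1701.00880.

\bibitem{Licata}
J.~E. Licata,
{\em The Thurston polytope for four-stranded pretzel links},
arXiv:math/0609466.

\bibitem{LidmanMoore}
T.~Lidman and A.~H. Moore,
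{\em Pretzel knots with $L$-space surgeries},
arXiv:1306.6707.

\bibitem{AltKnots}
P.~Ozsv\'ath and Z.~Szab\'o,
{\em Heegaard Floer homology and alternating knots},
Geom. Topol. {\bf 7} (2003), 225--254.

\bibitem{Knots}
P.~Ozsv\'ath and Z.~Szab\'o,
{\em Holomorphic disks and knot invariants},
Adv. Math. {\bf 186} (2004), 58--116.

\bibitem{HolDisk}
P.~Ozsv\'ath and Z.~Szab\'o,
{\em Holomorphic disks and topological invariants for closed
three-manifolds},
Ann. of Math. (2) {\bf 159} (2004), 1027--1158.

\bibitem{Mutation}
P.~Ozsv\'ath and Z.~Szab\'o,
{\em Knot Floer homology, genus bounds, and mutation},
Topology Appl. {\bf 141} (2004), 59--85; arXiv:math/0303225.

\bibitem{Thurston}
P.~Ozsv\'ath and Z.~Szab\'o,
{\em Link Floer homology and the Thurston norm},
arXiv:math/0601618.

\bibitem{Rasmussen}
J.~Rasmussen,
{\em Floer homology and knot complements},
Ph.D. thesis, Harvard University, 2003.

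\bibitem{Zibrowius}
C.~Zibrowius,
{\em Peculiar modules for 4-ended tangles},
arXiv:1712.05050.

\end{thebibliography}

\end{document}
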